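# Explosive condensation in the Waclaw–Evans model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waclaw and Evans predicted in 2012 that a totally asymmetric particle system with rates of order $(mn)^\gamma$, $\gamma>2$, condenses on a ring of $L$ sites in a time of order $(\log L)^{1-\gamma}$, which vanishes as $L\to\infty$. We prove that a macroscopic cluster first appears on exactly this time scale, at every supercritical density, in their regime of small offset $a$. For every $\gamma>2$, at high density and small $a$, we prove the same law for the time to reach the full stationary condensate mass.

## 1. Introduction

Fix $\gamma>2$ and $a>0$, and put
$$v(n)=(n+a)^\gamma,\qquad d=v(0),\qquad u(n)=v(n)-d .$$
On the ring $\mathbb Z/L\mathbb Z$, a particle jumps from $x$ to $x+1$ at rate $u(\eta_x)v(\eta_{x+1})$. Initially the $\eta_x$ are independent with law $\mu=\mathrm{Poisson}(\rho)$, and $N=\sum_x\eta_x$. The stationary law has product form, with weights
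$$w(n)=\prod_{j=1}^n\frac{v(j-1)}{u(j)}=\frac d{v(n)}\prod_{j=1}^n\frac{v(j)}{u(j)}\asymp n^{-\gamma}.$$
Let $\nu$ be the probability law proportional to $w$, and let $\rho_c$ be its mean. For $\rho>\rho_c$ the stationary state has a condensate of about $N-\rho_cL$ particles. Define
$$T(\delta)=\inf\{t:\max_x\eta_x(t)\ge\delta L\},\qquad T_{\rm ss}=\inf\{t:\max_x\eta_x(t)\ge N-\rho_cL\}.$$

### Previous work

Waclaw and Evans [1,2] introduced the model with $a\ll1$. They predicted that condensation takes a time of order
$$t_L=(\log L)^{1-\gamma},$$
and measured $T_{\rm ss}$ in simulations. Their argument assumes that clusters evolve independently and gain mass linearly as they move. Chau, Connaughton and Grosskinsky [3] extended the heuristics to symmetric dynamics. To my knowledge, it has not been proved for any parameters that $T(\delta)$ or $T_{\rm ss}$ tends to zero.

The analogous *instantaneous gelation* is known in mean-field models: the Smoluchowski equation [4,5], the Marcus–Lushnikov process [6], and exchange-driven growth equations [7,8]. Recent rigorous lattice results concern different models, such as the inclusion process [9] and cluster–cluster aggregation [10].

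### Results

"Whp" means with probability tending to one. Section 2 defines an explicit number $\bar g=\bar g(\gamma,a,\rho)$, the mean mass that a very large cluster gains per site.

**Theorem 1.** Let $\gamma>2$ and $a,\rho>0$.

1. There are $c,C>0$ such that whp $\max_x\eta_x(t)\le C\log L$ for all $t\le ct_L$.
2. If $\bar g>0$, there are $c,C>0$ such that, for each $\delta\in(0,\bar g)$, whp $ct_L\le T(\delta)\le Ct_L$.
3. There is $a_0(\gamma)>0$ such that $\bar g>0$ for all $a\le a_0(\gamma)$ and **all** $\rho\ge\rho_c$. For arbitrary $a$, we have $\bar g>0$ for all large $\rho$.

**Theorem 2.** For every $\gamma>2$ there is $\rho_0(\gamma)$ with the following property. If $\rho\ge\rho_0(\gamma)$ and $0<a\le e^{-\rho}$, then there are $c,C>0$ such that whp
$$c(\log L)^{1-\gamma}\le T_{\rm ss}\le C(\log L)^{1-\gamma}.$$

All parameters are fixed as $L\to\infty$. The bounds hold in probability; expectations are not estimated. The lower bound on $T_{\rm ss}$ holds for all $\rho>\rho_c$ by Theorem 1. I do not prove the upper bound on $T_{\rm ss}$ outside the range of Theorem 2.

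### Method

Our argument shares a theme with the proof of instantaneous gelation by Lam and Schlichting [8], which builds on [4,5,7]. That proof rests on two observations.

- Exchange acts on test functions through a second difference, so convexity gives a sign.
- The time to grow from size $m$ to infinity vanishes as $m\to\infty$, so extremely rare large clusters already force gelation.

On the lattice, a sign like that in the first observation arises for a concave function of the two sites flanking a large cluster. This yields the mass gain assumed in [1]. The second becomes a construction of seeds of probability $e^{-Cm}$ that run away in time $Cm^{1-\gamma}$. The remaining work controls spatial dependence. No theorem of [8] is used.

### Conventions

Write $\ell=\log L$; we ignore integer rounding of scales. Constants may depend on all fixed parameters unless stated otherwise. Note that $u(n)\ge n^\gamma$ and that $u$ is superadditive.

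Each bond carries an independent unit Poisson process of *marks* $(t,y)\in(0,\infty)^2$. A mark causes a jump if its height $y$ is at most the current rate. The *closed process* on an interval uses only the initial values and the bonds inside that interval.

## 2. What a large cluster leaves behind

Let $E_j,E_j'$ be independent standard exponentials, and set
$$B_n=\sum_{j\ge n}\frac{E_j}{v(j)},\qquad D_k=\sum_{j\ge k}\frac{E'_j}{u(j)},\qquad r=\#\{k\ge1:D_k>B_n\}. \tag{1}$$
Thus $B_n$ is the explosion time of a birth process $l_s$ with rates $v$ started at $n$. The process $k_s=\#\{k:D_k>s\}$ is an independent death process with rates $u$ started at infinity, and $r=k_{B_n}$.

Let $Q(n,\cdot)$ be the law of $r$. Put
$$\beta(n)=\mathbb EB_n,\qquad g(n)=n-\mathbb Er,\qquad \bar g=\mu(g).$$

**Lemma 3.** The following hold, with positive constants depending only on $\gamma$.

(a) $Q$ is stochastically increasing, and reversible with respect to $\nu$.

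(b) $Q(n,0)\ge e^{-C(n+a)}$.

(c) There is an integer $C_*$ such that $\mathbb P(D_{C_*k}>B_k-B_{2k})\le e^{-ck}$ for $k\ge\max(1,a)$.

(d) $-d\beta(0)\le g\le1$, and $g(n)\ge c_0-d\beta(n)$ for $n\ge\max(1,a)$.

*Proof.* (a) Monotonicity is clear from (1). Let $\varphi_k$ be the density of $B_k$, and let $\Pi=\prod_{j\ge1}u(j)/v(j)$. Since $u=v-d$, the density of $D_k$ is $e^{ds}\varphi_k(s)\prod_{j\ge k}u(j)/v(j)$. This density also equals $u(k)\mathbb P(k_s=k)$. Hence
$$\mathbb P(k_s=k)=(\Pi/d)\,w(k)e^{ds}\varphi_k(s).$$
The same formula holds for $k=0$, because $B_0=E_0/d+B_1$. Integrating against $\varphi_n$ shows that $w(n)Q(n,k)$ is symmetric.

(b) We have
$$Q(n,0)\ge\mathbb P\big(D_1<E_n/v(n)\big)\ge\prod_{j\ge1}\big(1+v(n)j^{-\gamma}\big)^{-1}\ge e^{-C(n+a)}.$$

(c) With $z=k^\gamma$, we have $\mathbb Ee^{-z(B_k-B_{2k})}\le(1+3^{-\gamma})^{-k}$ and $\mathbb Ee^{zD_{C_*k}}\le\exp(CC_*^{1-\gamma}k)$. Take $C_*$ large.

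(d) The process $\beta(k_s+1)$ starts at $0$ and has drift $u(k_s)/v(k_s)\le1$. So $\mathbb E\beta(r+1)\le\beta(n)$. Since $\beta$ is convex and decreasing, Jensen's inequality gives $g\le1$.

For the lower bounds, let
$$H(x,y)=(x^{1-\gamma}+y^{1-\gamma})^{-1/(\gamma-1)}.$$
Then
$$H_x=(H/x)^\gamma\le1,\qquad H_y=(H/y)^\gamma,\qquad H_{yy}=-\frac\gamma y\,(H/y)^\gamma(H/x)^{\gamma-1}.$$
By symmetry, $H$ is concave in each variable. So $\Theta(x,y):=H(x,y)+H_y(x,y)-H(x,y+1)\ge0$.

Put $X=k_s+a$ and $Y=l_s+a$. In the drift of $H(X,Y)$, the first-order terms cancel up to an error $d$: the drift is at most
$$-(X^\gamma-d)H_x+Y^\gamma(H_y-\Theta)\le d-Y^\gamma\Theta .$$
The process $H(X,Y)$ starts at $n+a$ and tends to $r+a$ at time $B_n$. Localization and Fatou's lemma give
$$g(n)\ge-d\beta(n)+\mathbb E\int_0^{B_n}Y^\gamma\Theta\,ds .$$

Let $n\ge\max(1,a)$ and $s\in[s_*,2s_*]$, where $s_*=3^{-\gamma}n^{1-\gamma}/8$. Rates at levels up to $2n$ are at most $(3n)^\gamma$. By Markov's inequality, each of the events $l_s\ge2n$, $k_s<n$ and $k_s\ge Cn$ has probability at most $1/4$, if $C$ is large. Outside these events, $Y^\gamma\Theta\ge cn^{\gamma-1}$. Integrating over $s$ proves the claim. ∎

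Let $\rho_j$ be the mean of $\mu Q^j$, so that $\bar g=\rho-\rho_1$.

**Lemma 4.**

(a) Part 3 of Theorem 1 holds.

(b) $\rho_{j_*}<\rho_c$ for some $j_*\ge1$.

(c) If $\rho\ge\rho_0(\gamma)$ and $a\le e^{-\rho}$, then $\rho_j\le\rho-c_0/4$ for all $j\ge1$.

*Proof.* (a) The statement for large $\rho$ follows from Lemma 3(d).

For small $a$ we have $g(n)\ge0$ for all $n\ge1$. Also $\nu(g)=0$, by Lemma 3(a). So for $\rho\ge\rho_c$,
$$e^\rho\bar g\ge g(0)+\rho_cg(1)=\rho_cg(1)-\sum_{n\ge1}w(n)g(n).$$
As $a\to0$, we have $w(n)/d\to n^{-\gamma}$, with domination by $Cn^{-\gamma}$. For $n\geq1$, also $g(n)\to g_0(n)\in[0,1]$, the value given by (1) at $a=0$. Uniform integrability here follows from Lemma 3(c). It therefore suffices to show
$$\sum_{n\ge2}n^{-\gamma}\big(ng_0(1)-g_0(n)\big)>0. \tag{2}$$

Take $a=0$. Let $r^{(n)}$ have law $Q(n,\cdot)$, and put $p=\mathbb E(r^{(1)}-1)^+$ and $x=g_0(2)$. The sequences $B$ and $D$ now have the same law. Hence $g_0(1)=\frac12-p$ and $\mathbb P(r^{(2)}=0)=\mathbb P(r^{(1)}\ge2)\le p$.

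One obtains $r^{(1)}$ from $r^{(2)}$ by running the death process for an extra standard exponential time. Therefore
$$p\le\sum_{k\ge2}\frac{k-1}{1+k^\gamma}\,\mathbb P(r^{(2)}\ge k)\le\tfrac15\mathbb E(r^{(2)}-1)^+\le\tfrac15(1-x+p).$$
Thus $g_0(1)\ge(1+x)/4$. The terms of (2) with $n\ge4$ are then nonnegative. The other two sum to at least
$$2^{-\gamma}(1-x)/2+3^{-\gamma}(3x-1)/4,$$
which is positive for $x\in[0,1]$.

(b) Let $f_j(n)$ be the mean of $Q^j(n,\cdot)$. Put $\tilde f_j=f_j-f_j(0)\ge0$ and
$$\Delta_j=\nu(\tilde f_j)=\rho_c-f_j(0).$$
In particular $f_j(0)\le\rho_c$. Since $f_j(n)\ge n-j$, we get $\Delta_j\ge cj^{2-\gamma}$.

By Lemma 3(a,b), $Q(0,n)\ge ce^{-Cn}$, so $\mu\le CQ(0,\cdot)$. Hence
$$\rho_j=f_j(0)+\mu(\tilde f_j)\le\rho_c-\Delta_j+C(\Delta_j-\Delta_{j+1}).$$
If $\rho_j\ge\rho_c$ for all $j\geq1$, then $\Delta_j$ decays exponentially, a contradiction.

(c) Here $g(n)\ge c_0/2$ for $n\ge1$, and $\rho_c\le C(\gamma)d$. Stop the $Q$-chain when it hits $0$, and use $f_i(0)\le\rho_c$ afterwards. This gives $\rho_j\le\rho-\frac{c_0}2(1-e^{-\rho})+\rho_c$. ∎

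## 3. Runaway fronts

This section shows that a large cluster with small sites ahead of it runs away, whatever lies behind it.

Put $\kappa=(\gamma-2)/(20\gamma)$ and fix $\theta\in(0,1]$. Let $m\to\infty$, and let $n,h$ satisfy $\log(m+n)\le h\le m^\kappa$. Consider the process on a ring or interval containing the sites $-2,\dots,n+1$. Write $G_j=\sum_{i=1}^jg(\eta_i(0))$ and $b_j=\theta(m+j)$. Assume that at time $0$
$$\eta_0\ge\theta m/4,\quad \eta_{-1}+\eta_0\ge m,\quad \max_{1\le j\le n+1}\eta_j\le h,\quad m+G_j\ge b_j\ \ (j\le n). \tag{F}$$

**Noise.** Call a bond *noisy* if it has a mark of height at most $v(h^4)^2$ before time $C_\theta m^{1-\gamma}$, where $C_\theta$ is a large constant. This has probability $O(m^{1-\gamma+8\kappa\gamma})=o(m^{-\gamma/2})$. So whp, among any given $O(n)$ bonds around the origin:

- no $h/2$ consecutive bonds are noisy;
- no bond within distance $m^{\gamma/2}$ of the origin is noisy;
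- uniformly in $j$, only $o(m+j)$ of the first $j$ bonds are noisy.

We will often use the following *noise principle*. Suppose a stretch of sites receives no particles, and each run of sites joined by noisy bonds has mass at most $h^4$. Then only noisy bonds are used inside the stretch. Indeed, the first jump across another bond would need a rate above $v(h^4)^2$.

**Steps.** Let $s_0=0$, and let $s_j$ be the first time after $s_{j-1}$ at which $\eta_j\ge K_j:=\lceil b_j/4\rceil$. *Step $j$* is the interval $(s_{j-1},s_j]$. During it we call the sites $j-2,j-1,j$ the *rear*, *centre* and *head*. Put
$$n_j=\eta_j(s_{j-1}),\qquad m_j=(\eta_{j-1}+\eta_j)(s_j).$$
We abandon the construction if a particle leaves the head, if the centre drops below $b_j/5$, if $\eta_{j+1}>h^2$, or if time $C_\theta m^{1-\gamma}$ is reached.

The *counter* $k$ in step $j$ is $\eta_{j-2}(s_{j-1})$ minus the number of jumps from rear to centre so far. It may become negative. It is at most $\eta_{j-2}$, with equality if nothing enters the rear.

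Let $E_l$ be the integrated centre-to-head rate while the head holds $l$ particles. Let $E'_k$ be the integrated rear-to-centre rate while the counter equals $k$. If the corresponding jump does not occur during the step, add an independent standard exponential.

Meyer's theorem [11] says that counting processes with continuous compensators and no common jumps become independent unit Poisson processes when each is run on its own compensator. So the variables just defined are independent standard exponentials, independent of the past. Define $B^{(j)}=B_{n_j}$ and $r_j$ from them by (1). Given the past, $r_j$ has law $Q(n_j,\cdot)$.

**Proposition 5.** Uniformly under (F), whp the construction is not abandoned before $s_n$, and the following hold for all $1\le j\le n$.

(a) Up to time $s_j$, only noisy bonds have been used in $[j,n+1]$.

(b) $m_j\ge m_{j-1}+n_j-r_j$ and $m_j\ge m+G_j-o(m+j)$. At some time in step $j$, the centre holds at least $m_{j-1}-Ch^2$ particles.

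(c) $s_j-s_{j-1}\le(5/b_j)^\gamma B^{(j)}$, and $s_n\le C_\theta m^{1-\gamma}$.

(d) During step $j$, no particle leaves site $j-3$ while that site holds at most $h^4$ particles. If nothing enters the rear during the step, then $\eta_{j-2}(s_j)\le r_j\le C_*h^2$, with $\eta_{j-2}(s_j)=r_j$ when $j\ge2$.

*Proof.* Suppose step $j$ starts with $m_{j-1}\ge\frac34b_{j-1}$. We have $n_j\le h^2$. Measure time by the *clock* $\int u(\eta_{j-1})\,dt$.

In this clock the head is a birth process with holding times $E_l/v(l)$. So a completed step has length $B^{(j)}-B_{K_j}$. The counter spends at most $E_k'/u(k)$ at level $k\ge1$, so it is below $k$ from clock time $D_k$ on. This holds whatever enters the rear.

Put $\Delta=B_{K_j}+D_{K_j}+d(5/b_j)^\gamma D_1$, so that $\mathbb E\Delta\le Cb_j^{1-\gamma}$. We exclude four events.

1. *A particle leaves the head.* The ratio of this rate to the arrival rate at the head is at most $v(h^2)/u(b_j/5)$. There are at most $K_j$ arrivals, so the probability is at most $Ch^{2\gamma}b_j^{1-\gamma}$.

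2. *$D_{C_*h^2}>B_{h^2}-B_{2h^2}$.* This has probability at most $e^{-ch^2}$.

3. *$|D_k-B^{(j)}|\le\Delta$ for some $k\le C_*h^2$.* Condition on all variables except $E_{n_j}$. The probability is at most $Ch^2v(h^2)b_j^{1-\gamma}$.

4. *A jump forbidden by (d) occurs.* Its rate is at most $v(h^4)(u(\eta_{j-2})+d)$. After $i$ rear-to-centre jumps, the centre holds at least $\max(b_j/5,i-K_j)$ particles. So, integrating over the step,
$$\mathbb E\int u(\eta_{j-2})\,dt\le\sum_{i\ge0}\max(b_j/5,i-K_j)^{-\gamma}\le Cb_j^{1-\gamma}.$$
The step has mean duration $O(b_j^{-\gamma})$. Hence the probability is at most $Ch^{4\gamma}b_j^{1-\gamma}$.

Summed over $j$, these probabilities are at most $Ch^{4\gamma}m^{2-\gamma}+ne^{-ch^2}=o(1)$.

Suppose none of the four events occurs. Until the head reaches $2h^2$, the centre holds at least $b_{j-1}/4-2h^2$ particles. Afterwards $k<C_*h^2$, and the centre holds $m_{j-1}-k-(\eta_j-n_j)$ particles. So the centre stays above $b_j/5$. This gives the last claim of (b) and the first claim of (c).

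Excluding events 2 and 3 makes the final counter at most $r_j$. Hence $m_j\ge m_{j-1}+n_j-r_j$.

For $j\ge2$ the counter starts at $m_{j-1}-K_{j-1}\ge K_j$. If nothing enters the rear, it cannot leave a level $k\le C_*h^2$ before clock time
$$\big(1-d(5/b_j)^\gamma\big)(D_k-D_{K_j})\ge D_k-\Delta.$$
Its final value is therefore exactly $r_j$, which proves (d).

The noise principle gives (a) and $\eta_{j+1}\le h^2$. Since $g$ is bounded, $\sum_{i\le j}g(n_i)=G_j+o(m+j)$.

The martingale $\sum_{i\le j}(n_i-r_i-g(n_i))$ has increments of conditional variance $O(h^4)$, by Lemma 3(c). By the Hájek–Rényi inequality, whp its absolute value is at most $(m+j)^{3/4}$ for all $j$. This proves (b), and continues the induction $m_j\ge\frac34b_j$.

Finally, the $B^{(j)}$ are dominated by independent copies of $B_0$. By Chebyshev's inequality, whp $\sum_j(5/b_j)^\gamma B^{(j)}<C_\theta m^{1-\gamma}$. So the time limit is not reached. ∎

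## 4. The lower bound and the seeds

A *block* at time $t$ is a maximal interval connected by bonds that have been used by time $t$. Its mass equals its initial mass. An interval is *spanned* by time $t$ if its closed process has used all its bonds by then.

Every block is spanned, and spanning events for disjoint intervals are independent. Blocks merge two at a time, so a block of length at least $n$ contains a spanned interval of length between $n$ and $2n$. This device is borrowed from Aizenman and Lebowitz [12].

Total asymmetry gives one more fact:
$$\text{while the bond }(x,x+1)\text{ is unused, }\ \eta_{x+1}\le\eta_{x+1}(0). \tag{3}$$

**Lemma 6.** An interval of $n\ge2$ sites is spanned by time $t$ with probability at most $e^{-n}+(Cn^{\gamma-1}t)^{n/4}$.

*Proof.* For a suitable constant $A$, the mass of the interval is at most $An$, except with probability $e^{-n}$. In that case at least $n/4$ of its bonds point to sites that initially hold at most $4A$ particles. By (3) and superadditivity, those of these bonds that are still unused have total rate at most $v(4A)u(An)\le Cn^\gamma$. Now apply the Poisson tail bound. ∎

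*Proof of Theorem 1, part 1.* Take $t=ct_L$ with $c$ small. By Lemma 6 and a union bound, whp no interval of length between $3\ell$ and $6\ell$ is spanned. So all blocks are shorter than $3\ell$. Whp all such intervals have initial mass at most $C\ell$. ∎

This gives all the lower bounds in Theorems 1 and 2. From now on, assume $\bar g>0$.

**Lemma 7.** There is $t_1=Ct_L$ such that, for every fixed $q\ge2$, whp some block is longer than $V=\ell^q$ at time $t_1$.

*Proof.* **The seed.** On the sites $1,\dots,m+1$, prescribe the initial values $y_i=\lceil\sqrt{m/i}\,\rceil$. Since $\sum_i y_i\log(1+y_i)\le Cm$, this has probability at least $e^{-Cm}$. The partial sums $\Sigma_i=y_1+\dots+y_i$ satisfy $y_i\Sigma_{i+1}\asymp m$.

In the closed process on these sites, prescribe the following path. For $i=1,\dots,m-1$ in turn, all particles at $i$ move to $i+1$, and nothing else happens.

Suppose sites $i$ and $i+1$ hold $k$ and $k'$ particles. Then $k+k'=\Sigma_{i+1}$ and $k'\ge y_{i+1}$. The desired jump has rate at least $(kk')^\gamma$. The competing jumps have total rate between $(k'y_{i+2})^\gamma$ and $Cm^\gamma$. Consequently:

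- the ratio of the competing rate to the desired rate is at most $C(y_i/\min(k,k'))^\gamma$;
- the total rate is at least $c\,\Sigma_{i+1}^\gamma(\min(k,k')+y_i)^\gamma$.

Stage $i$ therefore has probability at least $\prod_{k\ge1}(1+C(y_i/k)^\gamma)^{-2}\ge e^{-Cy_i}$. Its conditional mean duration is at most $C\Sigma_{i+1}^{-\gamma}y_i^{1-\gamma}\le Cm^{-\gamma}y_i$.

So, with probability at least $e^{-Cm}$, the whole path occurs by time $Cm^{1-\gamma}$ and brings at least $m$ particles to site $m$. Choose $m=c\ell$ so that this probability is at least $L^{-1/2}$.

**Its surroundings.** Consider the closed process on the zone of sites within distance $5V$ of the seed. Put $h_0=m^{\kappa/2}$. Call a bond outside the seed *marked* if it has a mark below $v(h_0^2)^2$ before $t_1$. Whp, independently of the seed:

- all other initial values are at most $h_0$;
- no $h_0/2$ consecutive bonds are marked;
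- among the first $j$ sites to the right of the seed, $o(m+j)$ touch marked bonds, and the values $g(\eta_x(0))$ sum to $\bar gj+o(m+j)$;
- the two bonds bounding the seed have no mark below $v(h_0^2)v(2\sqrt m)$ before $t_1$.

The last item holds because $m^{1-\gamma/2+\kappa\gamma}\to0$. On these events the seed is undisturbed. When its path ends, (F) holds at site $m$, with $\theta=\bar g/2$, $h=h_0^2$ and $n=2V$. By Proposition 5, whp the zone process has a block longer than $V$ by time $t_1=Cm^{1-\gamma}$. The constant does not depend on $q$.

The ring contains at least $cL/V$ disjoint zones. Each has all these properties with probability at least $\frac12L^{-1/2}$. So whp some zone has them.

**Transfer to the ring.** In such a zone, choose an unmarked bond on each side of the seed, at distance between $2V$ and $3V$. A spanned interval in the zone that avoids the seed lies in a run of marked bonds, so its mass is at most $h_0^2$.

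Hence neither the ring process nor the zone process can use either chosen bond while its blocks have length at most $V$. Until one of them forms a longer block, the two processes agree between these bonds. The first longer block of the zone process meets the seed, so it lies between them. Thus the ring process also has a block longer than $V$ by time $t_1$. ∎

## 5. The first ignition

Let $p_n$ be the probability that a given interval of $n$ sites is spanned by time $2t_1$. By Lemma 6, there is $\varepsilon>0$ such that $p_n\le2e^{-n}$ for $2\le n\le2\ell_0$, where $\ell_0=\varepsilon\ell$. Also $p_n\to0$ for each fixed $n\ge2$. Hence
$$\sum_{2\le n\le\ell_0}np_n\to0. \tag{4}$$

A block is *long* if its length is at least $\ell_0$, and *short* otherwise. A *nucleus* is an interval spanned by time $2t_1$ with length in $[\ell_0,2\ell_0]$. A site is *disturbed* if it lies in an interval spanned by time $2t_1$ with length in $[2,\ell_0]$. Whp the following hold.

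- **(E1)** All initial values are at most $\ell$. Every interval of length $n\ge\ell$ has initial mass at most $Cn$.
- **(E2)** No interval of length $L^{\varepsilon/2}$ contains $k_0:=\lceil3/\varepsilon\rceil$ disjoint nuclei.
- **(E3)** Uniformly over intervals of length at least $\ell^4$, the fraction of disturbed sites is $o(1)$, and the average of $\psi(\eta_x(0))$ is $\mu(\psi)+o(1)$. Here $\psi$ is the identity or any fixed bounded function.

Indeed, (E2) fails with probability at most $L(CL^{-\varepsilon/2})^{k_0}$. The others follow from (4) and Chernoff bounds, since being disturbed is a $2\ell_0$-dependent property.

For $M=\ell^q$ with $q\ge2$, a process *ignites* when some site $x$ first holds at least $M$ particles while $(x,x+1)$ is unused. In a closed process, an absent bond counts as unused. Let $\tau(M)$ be the ignition time of the ring process. Let $I$ be the block of $x$ at that time, so that $x$ is the right end of $I$.

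**Block lengths.** Before ignition, (3) and (E1) show that the block of any given site merges at rate at most $2u(M)v(\ell)$.

Let $\Lambda\ge\ell^2$ be polylogarithmic. The probability that the block of a given site merges more than $3\Lambda$ times while its integrated merging rate is at most $\Lambda$ is at most $e^{-\Lambda}$. So whp this happens for no site, either in the ring process or in any closed process.

Now consider the merger tree of a long block at a time $t\le2t_1$. Its minimal long nodes are disjoint nuclei, so by (E2) there are at most $k_0$ of them. If all integrated merging rates are at most $\Lambda$, there are thus at most $3k_0\Lambda$ long nodes. Each site lies in a short child of a long node. Therefore
$$\text{all blocks have length at most }C\ell\Lambda. \tag{5}$$
The use of (E2) is justified by applying this argument at the first time a block exceeds $L^{\varepsilon/2}/2$.

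In particular, whp every one of these processes has blocks of length at most
$$W_1=M^\gamma\ell^{\gamma+2}$$
until it ignites or time $2t_1$ is reached. With Lemma 7 and part 1 of Theorem 1, this gives, whp,
$$ct_L\le\tau(M)\le t_1. \tag{6}$$

**Lemma 8 (isolation).** Let $R$ be any fixed power of $\ell$. Whp, at time $\tau(M)$, both neighbours of $I$ are singleton blocks, and no other long block lies within distance $R$ of $I$.

*Proof.* Let $J$ be an interval with $2\le|J|\le W_1$. Call $J$ *inert* if, in its closed process up to time $2t_1$, both end sites stay empty and no site reaches $M$.

This has probability at least $e^{-2\rho}-o(1)$. Indeed, it suffices that both ends start empty, the right end is not disturbed, $J$ contains no nucleus, and (E1) holds.

Suppose $J\ne I$ is a block at time $\tau(M)\le t_1$. Replace the initial values and marks inside $J$ by any inert ones. The bond entering $J$ now has a rate no larger than before, and the bond leaving $J$ has rate zero. Both remain unused, so $\tau(M)$ and $I$ are unchanged.

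By independence, for any event $F\subset\{0<\tau(M)\le t_1\}$ determined by $\tau(M)$ and $I$,
$$\mathbb P(F,\ J\text{ is a block other than }I)\le Cp_{|J|}\,\mathbb P(F).$$

For long $J$, let $F$ require that $|I|\le W_1$ and that $I$ is within distance $R$ of $J$. Here $p_{|J|}\le CW_1L^{-\varepsilon}$. The sum over all long $J$ is therefore at most $CW_1^2(R+W_1)L^{-\varepsilon}\to0$.

For short $J$, let $F$ require that $I$ is adjacent to $J$, and use (4). ∎

Fix an integer $q_0>1/\kappa$, and label the igniting site $0$. By Lemma 8, (E1) and (E3), for $q\ge q_0$ whp
$$\text{(F) holds at time }\tau(M),\text{ with }m=M,\ \theta=\bar g/2,\ h=C\ell, \tag{7}$$
and with $n$ any fixed power of $\ell$.

**Lemma 9.** If $q\ge\gamma q_0$ is an integer, then whp $|I|\le W:=M\ell^{2\gamma+2}$.

*Proof.* For $q_0\le i<q$, apply Proposition 5 at time $\tau(\ell^i)$ with $n=\ell^{i+3}$. Some bond $(j,j+1)$ with $n/2\le j\le n$ is neither noisy nor already used. So it is still unused at time $s_j$, when $\eta_j\ge\ell^{i+1}$. Hence whp
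$$\tau(\ell^{i+1})-\tau(\ell^i)\le C\ell^{i(1-\gamma)}.$$
The integrated merging rate of each site up to $\tau(M)$ is then at most
$$C\ell^\gamma\Big(\ell^{\gamma q_0}+\sum_{i=q_0}^{q-1}\ell^{\gamma(i+1)}\ell^{i(1-\gamma)}\Big)\le CM\ell^{2\gamma}.$$
Now apply (5). ∎

Fix such a $q$, large enough that
$$W\ell^2=o(M^{\gamma/2}),\qquad M^{1-\gamma}=o(\alpha t_L),\qquad\text{where }\alpha=(W\ell^3)^{-1}. \tag{8}$$
This is possible because $\gamma>2$. Write $\tau=\tau(M)$.

**Lemma 10 (no simultaneous ignition).** Whp, up to time $(1+\alpha)\tau$, the closed process on the complement of $I$ neither ignites nor uses its first or last bond.

*Proof.* Let $J$ be an interval with $|J|\le W$, and let $\bar J$ be $J$ together with its two neighbours. Define two times.

- $T_J$ is the ignition time of the closed process on $\bar J$, provided that this time is positive, the igniting block is $J$, and the mass of $\bar J$ is at most $CW$. Otherwise $T_J=\infty$.
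- $S_J$ is the first time the closed process on $J^c$ ignites or uses its first or last bond.

Given the initial values at the two neighbours, $T_J$ and $S_J$ are independent. On $\{T_J<S_J\}$ the two closed processes fit together to give the ring process up to $T_J$. So on this event $\tau=T_J$ and $I=J$. These events are therefore disjoint. By Lemmas 8 and 9, their probabilities sum to $1-o(1)$.

Condition on the initial values and the sequence of jumps in $\bar J$. A finite $T_J$ then has the form $\sum_{i\le N'}E_i/\lambda_i$, with independent standard exponentials $E_i$. Particles move only to the right, so $N'\le CW^2$.

Let $Z=\sum_i(1-E_i)$. Rescaling the exponentials by $1+\alpha$ gives
$$\mathbb P(T_J<s)\le\mathbb E\big[e^{\alpha Z};\,(1+\alpha)T_J<s\big].$$
Moreover $\mathbb Ee^{2Z/W}\le e^{2N'/W^2}\le C$. Splitting according to whether $Z\le W\ell^2$, we obtain
$$\mathbb P(T_J<s)\le e^{1/\ell}\,\mathbb P\big((1+\alpha)T_J<s\big)+Ce^{-\ell^2}.$$
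Take $s=S_J$ and sum over the at most $LW$ intervals $J$. ∎

*Proof of Theorem 1, part 2.* Let $R=W_1^{2/\kappa}$. By (7), Proposition 5 applies at time $\tau$ with $n=3R$. From now on $s_j$ denotes absolute time. By (8),
$$s_R\le\tau+CM^{1-\gamma}<(1+\alpha)\tau\le2t_1.$$

Let $\hat\eta$ be the closed process on $I^c$. It agrees with $\eta$ on $I^c$ at time $\tau$. Whp neither the bond $(2R,2R+1)$ nor the bond entering $I$ is noisy.

The first of these bonds is not used during $[\tau,s_R]$ by either process, by Proposition 5(a) and the noise principle. The second has rate at most $u(\ell)v(\ell)$ until it is used, by Lemma 10 and (3), so it stays unused. Hence $\eta=\hat\eta$ on the long arc between these bonds, up to time $s_R$.

Since $\hat\eta$ has not ignited, its blocks have length at most $W_1$. So at time $s_R$, all sites from $R+1$ round to the left neighbour of $I$ hold at most $CW_1$ particles.

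Among the first $j$ of these sites, only $o(R+j)$ differ from their initial values. Indeed, such a site is disturbed, touches a noisy bond in $[R,2R]$, or lies in a long block of $\hat\eta$. By (E2), long blocks account for at most $CW_1(1+jL^{-\varepsilon/2})$ of them.

Therefore (F) holds at time $s_R$ at site $R$, with
$$m=\bar gR/2,\qquad\theta=\bar g/2,\qquad h=CW_1,\qquad n=L-2R.$$
By Proposition 5, within a further time $CR^{1-\gamma}$ some site holds $(\bar g-o(1))L$ particles. With (6), this proves the theorem. ∎

## 6. The full condensate

We now prove the upper bound in Theorem 2. The front must make several laps, and other large clusters born in $I$ could follow it and alter its wake. We show that it outruns them, because it leaves behind many more empty sites than it meets.

Assume $\rho\ge\rho_0(\gamma)$ and $a\le e^{-\rho}$. Consider the front started at time $\tau$, with $h=C\ell$, up to time $s_R$. We work on the whp events already established.

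By Lemma 4(c), $\theta=\bar g/2\ge c_0/8$. So step $j$ lasts at most $C_1j^{-\gamma}B^{(j)}$, where $C_1$ depends only on $\gamma$. The bond entering $I$ stays unused, so (E3) gives, for $W\ell/2\le z\le W\ell^2$,
$$\text{the mass of }I\cup[1,2z]\text{ is at most }(2\rho+o(1))z. \tag{9}$$
By (8), no bond in this range is noisy. In particular $n_j=\eta_j(\tau)$ there.

Define
$$\Gamma=C_1(3\rho)^\gamma d,\qquad\phi(n)=Q(n,0)-\Gamma\beta(n).$$
Lemma 3(b) gives $\mu Q(0)\ge ce^{-\rho+c\rho}$. Also $d\mu(\beta)\le e^{-\rho}+Cd\le Ce^{-\rho}$. These constants depend only on $\gamma$. So, for $\rho_0(\gamma)$ large,
$$\mu(\phi)=\mu Q(0)-\Gamma\mu(\beta)>0. \tag{10}$$

**Lemma 11.** Whp, at time $s_R$, all sites other than $R-1$ and $R$ hold at most $CW_1$ particles.

*Proof.* Let $Y=8^kW\ell$, with $k\ge0$ fixed. Call $j$ *good* if
$$\sum_{i=j}^{j'}\big(\phi(n_i)-\mu(\phi)/2\big)\ge0\quad\text{for all }j'\in[j,8Y].$$
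Goodness is determined at time $\tau$.

The interval $[Y,2Y]$ contains at least $cY$ good indices. To see this, let $U_j=\sum_{i\le j}(\phi(n_i)-\mu(\phi)/2)$. The sequence $\min_{j\le j'\le8Y}U_{j'}$ increases only at good indices, and by at most one each time. By (E3), it increases by $(\mu(\phi)/2+o(1))Y$ across $[Y,2Y]$.

Since $Q(n,0)\to0$ as $n\to\infty$, every good index satisfies $n_j\le n_*$, for a constant $n_*$.

**The rear becomes small.** We claim that there is a constant $A$ such that whp, at some time during a good step in $[Y,2Y]$, the rear holds at most $A$ particles.

Suppose the rear exceeds $A$ throughout a good step $j$. Then the counter spends clock time at most $E'_i/u(\max(i,A))$ at each level $i\in\mathbb Z$. Consider the death process on $\mathbb Z$, started at infinity, with these holding times. Let $\tilde r_j$ be its position at time $E_{n_j}/v(n_*)$. Then $m_j\ge m_{j-1}-\tilde r_j$.

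The $\tilde r_j$ are independent and identically distributed. Since $\sum_i\mathbb ED_i<\infty$ and $u(A)\mathbb ED_{A+1}\le CA$, we have
$$\mathbb E\tilde r_j\le CA-u(A)/v(n_*).$$
For the other steps, use Proposition 5(b) and $g\ge-C$. By the laws of large numbers, outside an event of probability $o(1)$, failure of the claim implies $m_{2Y}\ge(c\,u(A)-CA)Y$. For large $A$ this contradicts (9).

**An attempt to escape.** Let $\sigma$ be the first time as in the claim. Let $z$ be the rear at that time, so the current step is $z+2$. Put $\lambda=d(3\rho z)^\gamma$.

Let $\zeta_z$ be the first time after $\sigma$ at which a particle enters $z$. For $z<i\le2z$, let $\zeta_i$ be the first time after $s_{i+1}$ at which a particle enters $i$. Set these times to $\infty$ if no such jump occurs by $s_R$. The attempt *succeeds* if $\zeta_i>s_{i+3}$ for all $i\in[z,2z]$. This is decided by time $s_{4Y}$.

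Suppose $\zeta_{i-1}>s_{i+2}$. Then site $i-1$ holds at most $C_*h^2$ particles during $[s_{i+1},\zeta_{i-1})$. By Proposition 5(d), site $i$ receives nothing in step $i+2$ and is left with $r_{i+2}$ particles. As there is no noise, it receives nothing more before $\zeta_{i-1}$.

If $r_{i+2}=0$, then by (9) the rate of entry into $i$ is at most $\lambda$ until $\zeta_i$. Likewise, the rate of entry into $z$ is at most $\lambda v(A)/d$ until $\zeta_z$. Hence
$$\zeta_z\ge\sigma+\frac{d}{\lambda v(A)}E''_z,\qquad \zeta_i\ge\zeta_{i-1}+\lambda^{-1}\mathbf 1_{\{r_{i+2}=0\}}E''_i. \tag{11}$$
Here the $E_i''$ are the integrated rates of these jumps, completed as in Section 3. They concern different jumps from those defining the step variables. By Meyer's theorem, given the past at $\sigma$, they are independent standard exponentials, independent of the remaining step variables.

Let $\tilde B$ be the remaining clock length of step $z+2$; it is dominated by a copy of $B_0$. Then
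$$\lambda(s_{i+3}-\sigma)\le\Gamma\Big(\tilde B+\sum_{j=z+3}^{i+3}B^{(j)}\Big).$$
By induction on $i$, the attempt succeeds if, for all $i\in[z,2z]$,
$$\frac d{v(A)}E_z''+\sum_{j=z+3}^{i+2}\Big(\mathbf 1_{\{r_j=0\}}E''_{j-2}-\Gamma B^{(j)}\Big)-\Gamma\big(\tilde B+B^{(i+3)}\big)>0. \tag{12}$$

The summands are independent, with bounded variances and means $\phi(n_j)$. Since $z+2$ is good, the sum has mean at least $\mu(\phi)(i-z)/2-1$. By the Hájek–Rényi and Chebyshev inequalities, there is a constant $A'$ with the following property. With probability at least $1/2$, the left side of (12) without its first term exceeds $-A'$ for all $i$.

So, up to an event of probability $o(1)$, the attempt succeeds with conditional probability at least $\frac12e^{-A'v(A)/d}$. This bound does not depend on $k$. Make the attempts successively for $k=0,\dots,k_1$. Letting $L\to\infty$ and then $k_1\to\infty$ shows that whp one succeeds.

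**A successful attempt is final.** After a success, (11) and the law of large numbers give, whp,
$$\lambda(\zeta_{2z}-\sigma)\ge(\mu Q(0)-o(1))z.$$
On the other hand, (E3), Proposition 5 and Chebyshev's inequality give
$$\lambda(s_R-\sigma)\le\Gamma z^\gamma\sum_{z<j\le R}j^{-\gamma}B^{(j)}\le\Big(\frac{\Gamma\mu(\beta)}{\gamma-1}+o(1)\Big)z.$$
By (10), it follows that $\zeta_{2z}=\infty$.

Now apply Proposition 5(d) and the noise principle inductively, starting from site $2z$. Each later rear site receives nothing during its step and is left with at most $C_*h^2$ particles. So each noisy run in this part of the wake has mass at most $C_*h^3\le h^4$, which continues the induction.

The sites of $I\cup[1,2z]$ hold at most $CW\ell^2$ particles, by (9). The sites ahead of the front were bounded in Section 5. ∎

*Proof of Theorem 2.* Starting at time $s_R$, apply Proposition 5 a fixed number of times, with $n=\lfloor L/2\rfloor$. Number the steps consecutively from $1$. For the first application, (F) was checked at the end of Section 5.

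Suppose an application starts with all sites except the two front sites at most $h$. By Proposition 5(d) and the noise principle, nothing enters the rear in any step. Outside the rear, centre and head, only noisy bonds are used. At the end, all sites except the two front sites hold at most $h^4$ particles. By Lemma 11, $h$ therefore stays polylogarithmic through all the applications.

The rear of step $j$ is the head of step $j+L-2$. Hence $n_{j+L-2}=r_j$ for all but $o(L)$ indices $j$. For bounded $\psi$, the sums of $\psi(r_j)-Q\psi(n_j)$ form a martingale with bounded increments. Induction on $i$, starting from (E3), gives whp
$$\sum_{iL<j\le(i+x)L}\psi(n_j)=xL\,\mu Q^i(\psi)+o(L),\qquad\text{uniformly in }x\in[0,1].$$

Now $\mu Q^i(g)=\rho_i-\rho_{i+1}$. Proposition 5(b) therefore yields
$$m_j\ge L\,\Psi(j/L)-o(L),$$
where $\Psi$ is the piecewise linear function with $\Psi(i)=\rho-\rho_i$.

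By Lemma 4(c), $\Psi\ge c_0/8$ on $[\frac12,\infty)$. The values ahead of the front at each restart are, apart from $o(L)$ sites, initial values or residuals from completed steps. So the same estimates verify (F) for the next application, with $m\asymp L$ and a small fixed $\theta$. This closes the induction.

Finally, take $j_*$ from Lemma 4(b). After $j_*$ laps, Proposition 5(b) gives a single site holding at least
$$(\rho-\rho_{j_*}-o(1))L>N-\rho_cL$$
particles, since whp $N=\rho L+o(L)$. By (6), the total time is at most
$$t_1+CM^{1-\gamma}+CR^{1-\gamma}+CL^{1-\gamma}\le Ct_L .$$
The lower bound was proved in Section 4. ∎

## References

1. B. Waclaw, M. R. Evans, Explosive condensation in a mass transport model, *Phys. Rev. Lett.* 108 (2012), 070601.
2. M. R. Evans, B. Waclaw, Condensation in stochastic mass transport models: beyond the zero-range process, *J. Phys. A* 47 (2014), 095001.
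3. Y.-X. Chau, C. Connaughton, S. Grosskinsky, Explosive condensation in symmetric mass transport models, arXiv:1508.07516.
4. P. G. J. van Dongen, On the possible occurrence of instantaneous gelation in Smoluchowski's coagulation equation, *J. Phys. A* 20 (1987), 1889.
5. J. Carr, F. P. da Costa, Instantaneous gelation in coagulation dynamics, *Z. Angew. Math. Phys.* 43 (1992).
6. F. Rezakhanlou, Gelation for Marcus–Lushnikov process, arXiv:1306.3334.
7. S. Si, A. K. Giri, Existence and non-existence for exchange-driven growth model, arXiv:2411.14083.
8. C. Y. Lam, A. Schlichting, Existence and non-existence for continuous generalized exchange-driven growth model, arXiv:2509.05262.
9. S. Kim, C. Landim, Convergence of the condensing symmetric inclusion process on the torus in the thermodynamical limit to coalescing Brownian motions, arXiv:2605.00542.
10. N. Berger, E. B. Procaccia, D. Schmid, D. Sharon, Cluster-cluster model in $\mathbb Z^d$, arXiv:2608.05105.
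11. P.-A. Meyer, Démonstration simplifiée d'un théorème de Knight, *Séminaire de Probabilités V* (1971).
12. M. Aizenman, J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801.
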